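# Ladder Systems and the Optimality of Menas' Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract:** Menas proved that the least measurable limit $\kappa$ of strongly compact or supercompact cardinals is not $2^\kappa$ supercompact. Apter and Shelah proved that it can be $\theta$ supercompact for every $\theta<2^\kappa$. We give a simpler proof of their theorem, based on uniformization of ladder systems. It needs no forcing to resurrect measurability, and it preserves all cardinals $\ge\kappa$. The same argument gives their theorem on the least measurable cardinal, preserving all cofinalities.

## §0 Introduction and Preliminaries

If $\kappa$ is $2^\kappa$ supercompact, then $\kappa$ is measurable in the target of a witnessing embedding. So $\kappa$ is not the least measurable cardinal and, as Menas [Me] showed, it is not the least measurable limit of strongly compact or supercompact cardinals. When $2^\kappa>\kappa^+$, this leaves room for smaller degrees of supercompactness. Woodin used Radin forcing to show that the least measurable cardinal can have such degrees (see the account in [AS2]). Apter and Shelah [AS2], building on [AS1], strengthened Woodin's result and showed that Menas' bound is also exact.

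We give new proofs of these two results of [AS2]. Call $\lambda$ *suitable for* $\delta$ if $\lambda>\delta$ is regular and $\theta^{<\delta}<\lambda$ for all $\theta<\lambda$. If $\delta$ is inaccessible and GCH holds from $\delta$ on, the only regular $\lambda>\delta$ excluded are the successors of cardinals of cofinality $<\delta$.

**Theorem 1.** *Let $V\models$ ZFC + GCH. Suppose that $\lambda$ is suitable for $\kappa$, that $j:V\to M$ has critical point $\kappa$ with $M^{<\lambda}\subseteq M$, and that $h:\kappa\to\kappa$ satisfies $j(h)(\kappa)=\lambda$. Then in some cardinal and cofinality preserving generic extension:*

1. *$\kappa$ is $<\lambda$ supercompact, and $2^\gamma=\lambda$ for all cardinals $\gamma\in[\kappa,\lambda)$.*
2. *If $\delta<\kappa$ is inaccessible, then $2^\gamma=h(\delta)$ for all cardinals $\gamma\in[\delta,h(\delta))$.*
3. *$\kappa$ is the least measurable cardinal.*

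**Theorem 2.** *Assume in addition that $\kappa$ is the least supercompact limit of supercompact cardinals. Then in some generic extension preserving cardinals and cofinalities $\ge\kappa$:*

1. *$\kappa$ is $<\lambda$ supercompact, and $2^\gamma=\lambda$ for all cardinals $\gamma\in[\kappa,\lambda)$.*
2. *If $\delta<\kappa$ is an inaccessible limit of supercompact cardinals, then $2^\gamma=h(\delta)$ for all cardinals $\gamma\in[\delta,h(\delta))$.*
3. *A cardinal below $\kappa$ is strongly compact iff it is supercompact iff it is supercompact in $V$.*
4. *$\kappa$ is the least measurable limit of strongly compact cardinals, and the least measurable limit of supercompact cardinals.*

Theorem 2 is the main result of [AS2], where it is Theorem 3. Every $\lambda$ allowed there is suitable for $\kappa$. As in [AS2], both statements presuppose that $h$ has been normalized by reflection, since $2^\delta$ cannot be an arbitrary ordinal. We take $h(\delta)$ to be suitable for $\delta$ at inaccessible $\delta$, and for Theorem 2 also to lie below the next supercompact cardinal. Where this fails, we reset $h(\delta)$ to $\delta^{++}$. We check in Sections 2 and 3 that this does not change $j(h)(\kappa)$.

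The proof in [AS2] uses three forcings at a cardinal $\delta$. The first adds a non-reflecting stationary subset of $\lambda$ carrying a $\clubsuit$ sequence. The second uses that sequence to destroy the measurability of $\delta$. The third destroys the stationary set, resurrecting $\delta$ in the spirit of Kunen [Ku]. The heart of that proof is a structure theorem for the composition of the three, together with a transfer of generic objects along the resulting isomorphisms. The second forcing has supports of size $\delta$ and collapses $\delta^+$. A cardinal preserving variant is outlined in [AS2, §4], but it destroys strong compactness below $\delta$ and so cannot give Theorem 2. For a later use of the Apter–Shelah forcing, see [HH].

We keep from [AS2] the idea of tying $\lambda$ new subsets of $\delta$ to guessing ladders by means of clubs, and of refuting measurability by a $\Delta$-system argument. The simplification comes from designing the forcing $Q(L)$ attached to a ladder system $L$ around two implications.

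* A normal measure on $\delta$ in the extension uniformizes $L$.
* A uniformization of $L$ gives master conditions for $Q(L)$.

Below $\kappa$, we use generic ladder systems, which cannot be uniformized. At $\kappa$, we construct a ladder system which is generic over $M$ but uniformizable outside $M$. The third forcing, the structure theorem and the transfer of generics are then unnecessary. Moreover, $Q(L)$ has supports of size $<\delta$ and preserves cofinalities, so one forcing serves for both theorems.

Uniformization of ladder system colorings is Shelah's notion (see [DS]). The use of a chain of partial master conditions goes back to Magidor [Ma2], and appears in [AS2] and [CGHS]. Our Lemma 9 is the variant of Laver's preparation from [AS2, Lemma 13] (see also [A]), which we reprove using ladder systems. No result of [AS1] or [AS2] is assumed.

Section 1 defines the forcing conditions. Sections 2 and 3 prove Theorems 1 and 2, and Section 4 contains some final remarks.

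We write $q\ge p$ when $q$ is stronger than $p$. The *size* of a partial ordering is the least cardinality of a dense subset. A partial ordering is *$\gamma$-directed closed* if its directed subsets of cardinality $<\gamma$ have upper bounds. It is *densely $\gamma$-directed closed* if it has a $\gamma$-directed closed dense subset containing the trivial condition. It is *$\rho$-strategically closed* if player II can always move in the game of building an increasing sequence $\langle p_\xi:\xi\le\rho\rangle$, where I moves at odd stages and II at all others.

Besides the $\Delta$-system lemma and the usual criterion for lifting embeddings, we use the following standard facts.

**Fact 1** ([Ba], [C, §7]). Let $P_\alpha$ be an initial segment of an Easton support iteration. Suppose $\gamma$ is regular, $P_\alpha$ has size $<\gamma$, and the remaining nontrivial stages are $\ge\gamma$. If the remaining iterands are forced to be densely $\gamma$-directed closed, then so is the tail of the iteration. The same holds for $\rho$-strategic closure with $\rho<\gamma$. Both properties are also preserved by two-step iterations.

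(For the dense version, apply the usual one to the conditions whose coordinates are all forced into the given dense sets.)

**Fact 2** ([C, §8]). Let $\lambda$ be regular, and let $N$ be an inner model of $W$ closed under $<\lambda$ sequences. If $P\in N$ is $\lambda$-c.c. in $W$ and $G$ is $W$-generic over $P$, then $N[G]$ is closed under $<\lambda$ sequences in $W[G]$. If $W'\supseteq W$ has no new $<\lambda$ sequences of ordinals, then any generic extension of $N$ formed in $W'$ is closed under $<\lambda$ sequences in $W'$.

**Fact 3.** Let $\mu$ be supercompact.

* (a) [LS] Forcing of size $<\mu$ preserves the supercompactness of $\mu$.
* (b) [L] There is $\ell:\mu\to V_\mu$ such that for every $x$ and $\theta\ge\max(\mu,|\mathrm{TC}(x)|)$, some $\theta$ supercompactness embedding $k$ with critical point $\mu$ has $k(\ell)(\mu)=x$.
* (c) [Ma1] If $\kappa<\mu$ is $<\mu$ supercompact, then $\kappa$ is supercompact.

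Finally, we may assume that every element of $M$ has the form $j(f)(j''\theta)$, where $\theta<\lambda$ and $\mathrm{dom}(f)=P_\kappa(\theta)$. Indeed, these elements form an elementary submodel which contains $\lambda+1$ and is closed under $<\lambda$ sequences, and we may pass to its transitive collapse. Since $|P_\kappa(\theta)|<\lambda$, regularity and GCH then give
$$\lambda<j(\kappa),\qquad \sup j''\lambda=j(\lambda),\qquad |j(\lambda)|=\lambda. \tag{$*$}$$

## §1 The Forcing Conditions

Let $\gamma<\theta$ be infinite regular cardinals. A *$\gamma$-ladder system on $\theta$* is a sequence $L=\langle x_\beta:\beta\in\mathrm{dom}(L)\rangle$, where $\mathrm{dom}(L)\subseteq\theta$ and each $x_\beta:\gamma\to\beta$ is strictly increasing and cofinal. Let $e(\nu)$ be $0$ for even ordinals $\nu$ and $1$ for odd ones. A $\{0,1\}$-valued function $v$ *uniformizes* $L$ if for every $\beta\in\mathrm{dom}(L)$,
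$$v(x_\beta(\nu))=e(\nu)\quad\text{for all sufficiently large }\nu<\gamma .$$
We say that $L$ *guesses* if every unbounded subset of $\theta$ contains the range of some $x_\beta$. A system which guesses is not uniformizable, since any $v:\theta\to2$ is constant on an unbounded set.

Our first forcing $R(\gamma,\theta)$ consists of the pairs $\langle\alpha,L\rangle$ such that $\alpha<\theta$ and $L$ is a uniformizable $\gamma$-ladder system with $\mathrm{dom}(L)\subseteq\alpha+1$. We put $\langle\alpha',L'\rangle\ge\langle\alpha,L\rangle$ iff $\alpha'\ge\alpha$ and $L'\restriction(\alpha+1)=L$. We identify a generic object with the union of its ladder systems.

**Lemma 1.** *Let $\langle\langle\alpha_\xi,L_\xi\rangle:\xi<\zeta\rangle$ be increasing in $R(\gamma,\theta)$. Put $L=\bigcup_{\xi<\zeta}L_\xi$ and $a_\xi=\sup_{\eta<\xi}\alpha_\eta$. If $a_\xi\notin\mathrm{dom}(L)$ for every limit $\xi<\zeta$, then $L$ is uniformizable.*

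**Proof of Lemma 1:** Let $v_\xi:\alpha_\xi\to2$ uniformize $L_\xi$, and let $v$ agree with $v_\xi$ on $[a_\xi,\alpha_\xi)$. These intervals are disjoint. Given $\beta\in\mathrm{dom}(L)$, take the least $\xi$ with $\beta\le\alpha_\xi$. Then $a_\xi<\beta$, by minimality and, when $\xi$ is a limit, by the hypothesis. So $v$ agrees with $v_\xi$ on a tail of $x_\beta$. □ Lemma 1

**Lemma 2.** *Let $R=R(\gamma,\theta)$.*

* *(a) $R$ is $\gamma$-directed closed.*
* *(b) Player II has a strategy for moving at all stages $\xi<\theta$, such that the union of the ladder systems in the resulting play is uniformizable. In particular, $R$ is $\rho$-strategically closed for all $\rho<\theta$.*
* *(c) The generic system guesses, and its proper initial segments are uniformizable.*

**Proof of Lemma 2:** (a) Compatible conditions are comparable, so it suffices to consider strictly increasing sequences. For such a sequence of length $\le\gamma$, the hypothesis of Lemma 1 holds automatically, since $a_\xi$ has cofinality $<\gamma$ at limits $\xi<\gamma$. So $\langle\sup_\xi\alpha_\xi,\bigcup_\xi L_\xi\rangle$ is an upper bound.

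(b) At successor stages, II increases the first coordinate. At a limit $\xi$, II plays $\langle a_\xi,\bigcup_{\eta<\xi}L_\eta\rangle$, which has no ladder at $a_\xi$. By Lemma 1, these moves are legal and the final union is uniformizable.

(c) The second assertion is immediate. For the first, suppose $r$ forces that $\dot X\subseteq\theta$ is unbounded. Using (a), build a strictly increasing sequence $\langle\langle\alpha_\nu,L_\nu\rangle:\nu<\gamma\rangle$ above $r$, and ordinals $x(\nu)\in[a_\nu,\alpha_\nu)$, such that the $\nu$th condition forces $x(\nu)\in\dot X$. Then $x$ is a ladder at $\beta=\sup_\nu\alpha_\nu$.

By Lemma 1, some $v:\beta\to2$ uniformizes $L=\bigcup_\nu L_\nu$. Change $v$ on the range of $x$ so that $v(x(\nu))=e(\nu)$. Each ladder of $L$ is bounded below $\beta$, so fewer than $\gamma$ of its points are affected. Hence $\langle\beta,L\cup\{\langle\beta,x\rangle\}\rangle$ is a condition. It extends $r$ and forces $\mathrm{ran}(x)\subseteq\dot X$. □ Lemma 2

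Now let $\delta$ be inaccessible, let $\lambda$ be suitable for $\delta$, and let $L$ be any $\delta$-ladder system on $\lambda$. Our second forcing $Q(L)$ consists of the pairs $p=\langle u,c\rangle$ satisfying the following.

1. $u$ is a partial function from $\lambda\times\delta$ to $2$, and $|u|<\delta$.
2. $c$ assigns nonempty closed bounded subsets of $\delta$ to fewer than $\delta$ members of $\mathrm{dom}(L)$.
3. If $i\in c(\beta)$ is an infinite regular cardinal, then $u(x_\beta(\nu),i)$ is defined and equal to $e(\nu)$ for all sufficiently large $\nu<i$.

We put $\langle u',c'\rangle\ge\langle u,c\rangle$ iff $u'\supseteq u$ and $c'(\beta)$ end extends $c(\beta)$ for every $\beta\in\mathrm{dom}(c)$.

The *support* of $p$ is $\mathrm{dom}(c)\cup\{\xi:\exists i\ \langle\xi,i\rangle\in\mathrm{dom}(u)\}$. Clause 3 stays true when $u$ is enlarged, and at $\beta$ it mentions only coordinates below $\beta$. This has two consequences.

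* Compatibility is coordinatewise. That is, $\langle u,c\rangle$ and $\langle u',c'\rangle$ are compatible iff $u\cup u'$ is a function and, whenever $c(\beta)$ and $c'(\beta)$ are both defined, one end extends the other.
* For $\alpha<\lambda$, the restriction $p\restriction\alpha=\langle u\restriction(\alpha\times\delta),c\restriction\alpha\rangle$ is a condition.

Clause 3 never prevents us from enlarging $u$, or from putting a successor ordinal on top of some $c(\beta)$. So a generic $H$ yields a total function $u_H:\lambda\times\delta\to2$ with distinct rows $u_H(\xi,\cdot)$, and a club $C_\beta\subseteq\delta$ for each $\beta\in\mathrm{dom}(L)$.

**Lemma 3.**

* *(a) For each infinite cardinal $\gamma<\delta$, the set $D_\gamma=\{\langle u,c\rangle:\max c(\beta)>\gamma\text{ for all }\beta\in\mathrm{dom}(c)\}$ is dense in $Q(L)$ and $\gamma^+$-directed closed.*
* *(b) If $\theta$ is suitable for $\delta$, then among any $\theta$ conditions there are $\theta$ whose supports form a $\Delta$-system and which agree on its root. In particular, $Q(L)$ is $\delta^+$-c.c.*

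**Proof of Lemma 3:** (a) Density was just noted. Given a directed subset of $D_\gamma$ of cardinality $\le\gamma$, take the union of the $u$'s and, at each $\beta$, the closure of the union of the $c(\beta)$'s. A point added by closure is above $\gamma$ and has cofinality $\le\gamma$. It is therefore singular, and clause 3 does not apply to it.

(b) Apply the $\Delta$-system lemma, noting that there are only $\delta^{<\delta}=\delta$ possible restrictions to the root. The resulting conditions are pairwise compatible, and $\delta^+$ is suitable for $\delta$. □ Lemma 3

**Lemma 4.** *If $L$ guesses, then $Q(L)$ forces that $\delta$ is not measurable.*

**Proof of Lemma 4:** Suppose $U$ is a normal measure on $\delta$ in $V[H]$. Let $v(\xi)$ be the value taken by $u_H(\xi,\cdot)$ on a set in $U$. Fix $\beta\in\mathrm{dom}(L)$. Almost every $i$ is a regular member of $C_\beta$. By clause 3 and normality, there is a single $\nu_0$ such that for almost every $i$, we have $u_H(x_\beta(\nu),i)=e(\nu)$ for all $\nu\in[\nu_0,i)$. So $v(x_\beta(\nu))=e(\nu)$ for all $\nu\in[\nu_0,\delta)$, and $v$ uniformizes $L$.

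It thus suffices to show that no $p$ forces a name $\dot v$ to uniformize $L$. Suppose $p$ does, and for each $\xi<\lambda$ choose $p_\xi\ge p$ deciding $\dot v(\xi)$. By Lemma 3(b), there is an unbounded $X\subseteq\lambda$ such that the $p_\xi$ for $\xi\in X$ have supports forming a $\Delta$-system, agree on its root $w$, and all decide the same value $n$. Choose $\beta$ with $\mathrm{ran}(x_\beta)\subseteq X$. Then choose $q\ge p_{x_\beta(0)}$ and $\nu_0$ such that $q$ forces $\dot v(x_\beta(\nu))=e(\nu)$ for all $\nu\ge\nu_0$.

The support of $q$ has cardinality $<\delta$. So there is $\nu\ge\nu_0$ with $e(\nu)\ne n$ such that the supports of $q$ and $p_{x_\beta(\nu)}$ meet only inside $w$. On $w$, the condition $q$ extends $p_{x_\beta(\nu)}$. The two conditions are therefore compatible, although they force different values for $\dot v(x_\beta(\nu))$. □ Lemma 4

Let $S(\delta,\lambda)=R(\delta,\lambda)*Q(\dot L)$, where $\dot L$ names the generic ladder system.

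**Lemma 5.** *Assume GCH holds from $\delta$ on. Then $S(\delta,\lambda)$, and $Q(L)$ for any $\delta$-ladder system $L$ on $\lambda$, have size $\lambda$, are densely $\gamma$-directed closed for all regular $\gamma<\delta$, preserve cofinalities, and force $2^\gamma=\lambda$ for all cardinals $\gamma\in[\delta,\lambda)$. In addition, $S(\delta,\lambda)$ forces that $\delta$ is not measurable.*

**Proof of Lemma 5:** $R(\delta,\lambda)$ has cardinality $\lambda$ and adds no $<\lambda$ sequences. So it preserves cofinalities, suitability, and the equation $\lambda^{<\lambda}=\lambda$. The ordering $Q(L)$ has cardinality $\lambda$, is $\delta^+$-c.c., and adds no $<\delta$ sequences, so it preserves cofinalities too. It adds $\lambda$ subsets of $\delta$, and has only $\lambda$ nice names for subsets of any $\gamma<\lambda$. The remaining assertions follow from Lemmas 2–4 and Fact 1. □ Lemma 5

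## §2 The Proof of Theorem 1

We begin with two lemmas used for both theorems. The first is routine.

**Lemma 6.** *Assume GCH. Let $P_\alpha$ be an Easton support iteration whose nontrivial stages form a set $A$ of inaccessible cardinals. Suppose that for each $\delta\in A$, there is a regular $\rho_\delta\ge\delta$, below all larger members of $A$, such that the $\delta$th iterand is forced to have size $\le\rho_\delta$ and to be densely $\rho_\varepsilon^+$-directed closed for all $\varepsilon\in A\cap\delta$.*

* *(a) For $\delta\in A$, $P_{\delta+1}$ has size $\le\rho_\delta$ and forces the tail to be densely $\rho_\delta^+$-directed closed.*
* *(b) If $\alpha$ is inaccessible and above every $\rho_\delta$, then $P_\alpha$ has size $\le\alpha$. In $V^{P_\alpha}$, $\alpha$ is inaccessible, GCH holds from $\alpha$ on, and cardinals suitable for $\alpha$ remain so.*
* *(c) If every iterand is forced to preserve cofinalities, then $P_\alpha$ preserves cofinalities.*

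**Proof of Lemma 6:** The size bounds follow by induction, since direct limits are taken at inaccessibles. Fact 1 then gives (a).

If $A$ is cofinal in the limit ordinal $\alpha$, then by (a), every sequence of ordinals of length $<\alpha$ in $V^{P_\alpha}$ lies in some $V^{P_{\delta+1}}$. This shows that $\alpha$ remains inaccessible in (b), unless $A$ is bounded in $\alpha$, in which case $P_\alpha$ has size $<\alpha$. The rest of (b) follows from the size bound.

We prove (c) by induction, and need only consider limit $\alpha$ in which $A$ is cofinal. Suppose a regular $\theta$ acquires cofinality $\eta<\theta$. By the previous paragraph, $\eta\ge\alpha$, and $\theta$ is at most the size of $P_\alpha$. That size is $\le\alpha$ for regular $\alpha$ and $\le\alpha^+$ for singular $\alpha$. So $\eta=\alpha$ is singular, which is absurd. □ Lemma 6

**Lemma 7.** *Let $\kappa,\lambda,j$ be as in Theorem 1 and satisfy $(*)$. Let $P_\kappa$ be an Easton support iteration of length $\kappa$, with all proper initial segments in $V_\kappa$, which leaves $\kappa$ inaccessible. Suppose that in $M$,*
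$$j(P_\kappa)=P_\kappa*\dot S(\kappa,\lambda)*\dot T,$$
*where $\dot T$ is forced to be densely $\lambda$-directed closed. If $G$ is $V$-generic over $P_\kappa$, then $V[G]$ contains a $\kappa$-ladder system $L$ on $\lambda$ such that $Q(L)$ forces that $\kappa$ is $<\lambda$ supercompact.*

**Proof of Lemma 7:** We first construct $L$. By Fact 2, $M[G]$ is closed under $<\lambda$ sequences in $V[G]$, so the two models have the same $R(\kappa,\lambda)$. In $M[G]$, this ordering has fewer than $j(\kappa)$ dense subsets. By $(*)$, they can be listed in $V[G]$ in order type $\lambda$. Let player I meet them in turn, while II follows the strategy of Lemma 2(b). The result is an $M[G]$-generic ladder system $L$, together with a function $v\in V[G]$ which uniformizes it.

The ordering $Q=Q(L)$ is the same in $M[G][L]$ and $V[G]$. Let $H$ be $V[G]$-generic over $Q$. Since $Q$ is $\kappa^+$-c.c., Fact 2 shows that $M[G][L][H]$ is closed under $<\lambda$ sequences in $V[G][H]$. So the given dense subset of $T$ is still closed under increasing sequences of length $<\lambda$ in $V[G][H]$. Also, $T$ has at most $j(\kappa^+)\le j(\lambda)$ dense subsets in $M[G][L][H]$. Meeting these in $\lambda$ steps, we obtain a generic $J\subseteq T$ in $V[G][H]$. As conditions in $P_\kappa$ have bounded support, $j$ lifts to
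$$j:V[G]\to M^*=M[G][L][H][J].$$
The model $M^*$ is closed under $<\lambda$ sequences in $V[G][H]$.

We now define the master conditions. For $\alpha<\lambda$, let $m_\alpha=\langle u_\alpha,c_\alpha\rangle$ be given by
$$\begin{aligned}
u_\alpha(j(\xi),i)&=u_H(\xi,i) &&(\xi<\alpha,\ i<\kappa),\\
u_\alpha(j(\xi),\kappa)&=v(\xi) &&(\xi<\alpha),\\
c_\alpha(j(\beta))&=C_\beta\cup\{\kappa\} &&(\beta\in\mathrm{dom}(L)\cap\alpha).
\end{aligned}$$
By closure, $m_\alpha$ belongs to $M^*$, where it has cardinality $<\lambda<j(\kappa)$. The ladder of $j(L)$ at $j(\beta)$ takes the value $j(x_\beta(\nu))$ at each $\nu<\kappa$. So clause 3 holds at regular $i<\kappa$ because it holds for the members of $H$. It holds at $i=\kappa$ because $v$ uniformizes $L$. Thus $m_\alpha\in j(Q)$. Further, $m_{\alpha'}\restriction j(\alpha)=m_\alpha$ for $\alpha<\alpha'$, and $m_\alpha\ge j(p)$ whenever $p\in H$ has support contained in $\alpha$.

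In $V[G]$, the ordering $Q$ has $\lambda$ maximal antichains, each with supports bounded below $\lambda$. By elementarity and $(*)$, we can list the maximal antichains of $j(Q)$ lying in $M^*$ as $\langle\mathcal A_\xi:\xi<\lambda\rangle\in V[G][H]$, and each has its supports contained in some $j(\alpha)$ with $\alpha<\lambda$. Let $D$ be the dense set $D_\lambda\subseteq j(Q)$ of Lemma 3(a), as defined in $M^*$. We build an increasing sequence $\langle q_\xi:\xi<\lambda\rangle$ in $D$, each term of which is compatible with every $m_\alpha$. Let $q_0$ be trivial.

Given $q_\xi$, choose $\alpha\in[\xi,\lambda)$ such that $j(\alpha)$ contains the supports of $q_\xi$ and of all members of $\mathcal A_\xi$. Take $q\in D$ extending $q_\xi$, $m_\alpha$ and some $a\in\mathcal A_\xi$, and put $q_{\xi+1}=q\restriction j(\alpha)$. This is a member of $D$ which still extends $q_\xi$, $m_\alpha$ and $a$. Since compatibility is coordinatewise, it is compatible with every $m_{\alpha'}$.

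At a limit $\xi$, the sequence so far lies in $M^*$. Let $q_\xi$ be the upper bound from the proof of Lemma 3(a). Its first coordinate is a union of functions compatible with each $u_\alpha$. Whenever an earlier term assigns a closed set to $j(\beta)$, that set reaches above $\lambda$, and so end extends $C_\beta\cup\{\kappa\}$. The same is then true for $q_\xi$. Hence $q_\xi$ is compatible with every $m_\alpha$.

The $q_\xi$ generate an $M^*$-generic filter $H^*$ containing every $m_\alpha$, so $j''H\subseteq H^*$. Thus $j$ lifts, within $V[G][H]$, to $j:V[G][H]\to M^*[H^*]$. For each $\theta\in[\kappa,\lambda)$, the set $\{Z\subseteq P_\kappa(\theta):j''\theta\in j(Z)\}$ is then a normal fine measure in $V[G][H]$. □ Lemma 7

We can now prove Theorem 1. By its closure, $M$ agrees that $\lambda$ is suitable for $\kappa$, so normalizing $h$ does not change $j(h)(\kappa)$. Define $A\subseteq\kappa$ recursively by putting $\delta\in A$ iff $\delta$ is inaccessible and $h(\varepsilon)<\delta$ for all $\varepsilon\in A\cap\delta$. Let $P_\kappa$ be the Easton support iteration which forces with $S(\delta,h(\delta))$ at each $\delta\in A$. Inductively, Lemma 6 applies with $\rho_\delta=h(\delta)$, and its part (b) supplies the hypotheses of Lemma 5 at each stage.

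Since $h$ maps $\kappa$ into $\kappa$, we have $\kappa\in j(A)$. So Lemma 6(a), applied in $M$, gives the factorization required in Lemma 7. Let $P=P_\kappa*Q(\dot L)$, where $\dot L$ names a system provided by that lemma. Then Lemma 6 also applies to $P$, with $\rho_\kappa=\lambda$, and $P$ preserves cofinalities. Conclusion 1 follows from Lemmas 5 and 7.

Let $\delta<\kappa$ be inaccessible in $V^P$. Then $\delta\in A$, since otherwise $\varepsilon<\delta\le h(\varepsilon)$ for some $\varepsilon\in A$, and $2^\varepsilon\ge\delta$ in $V^P$. In $V^{P_{\delta+1}}$, $\delta$ is not measurable and $2^\gamma=h(\delta)$ for all cardinals $\gamma\in[\delta,h(\delta))$. The tail adds no sequences of length $h(\delta)=2^\delta$, so both facts persist. This gives conclusions 2 and 3. □ Theorem 1

## §3 The Proof of Theorem 2

We must now also preserve the supercompact cardinals below $\kappa$ and remove all other strongly compact cardinals there. For the latter, we use $R(\gamma,\theta)$ again, through a version of Solovay's reflection argument [SRK].

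**Lemma 8.** *Suppose $\gamma<\tau\le\theta$, where $\gamma$ and $\theta$ are regular and $\tau$ is strongly compact. If all proper initial segments of a $\gamma$-ladder system $L$ on $\theta$ are uniformizable, then so is $L$.*

**Proof of Lemma 8:** Let $U$ be a $\tau$-complete ultrafilter on $\theta$ containing all final segments, and let $v_\alpha:\alpha\to2$ uniformize $L\restriction\alpha$. Let $v(\xi)$ be the value of $v_\alpha(\xi)$ for $U$-almost all $\alpha$. Fix $\beta\in\mathrm{dom}(L)$. Since $\gamma<\tau$, the point from which $v_\alpha\circ x_\beta$ agrees with $e$ is the same for almost all $\alpha$. From that point on, $v\circ x_\beta$ agrees with $e$. □ Lemma 8

**Lemma 9.** *Let $\mu$ be supercompact and let $\gamma<\mu$ be regular. There is a $\gamma$-directed closed ordering $B(\gamma,\mu)$ of size $\mu$ such that, after forcing with it and then with any densely $\mu$-directed closed ordering, $\mu$ is supercompact and no cardinal in $(\gamma,\mu)$ is strongly compact.*

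**Proof of Lemma 9:** Take $\ell$ as in Fact 3(b). We define $B=B(\gamma,\mu)$ as an Easton support iteration of length $\mu$. Stage $\alpha$ is trivial unless all of the following hold.

* $\alpha>\gamma$ is inaccessible and $\ell''\alpha\subseteq V_\alpha$.
* $\ell(\alpha)=\langle\dot X,\theta\rangle$, where $\dot X$ is a $B_\alpha$-name for an $\alpha$-directed closed ordering.
* $\theta>\alpha$ is forced by $B_\alpha*\dot X$ to be regular.

In that case, we force with $X*\dot R(\gamma,\theta)$. Clearly $B\subseteq V_\mu$. By Lemma 2 and Fact 1, $B$ is $\gamma$-directed closed, and the tail after such a stage is $\theta$-strategically closed.

Let $G*H$ be generic over $B*\dot X$, where we may assume that $\dot X$ is forced to be $\mu$-directed closed. Fix $\eta\ge\mu$. Choose a regular $\theta>\max(\mu,|\mathrm{TC}(\dot X)|)$ which is forced to exceed $2^{|P_\mu(\eta)|}$. Let $k:V\to N$ be a $\theta$ supercompactness embedding with $k(\ell)(\mu)=\langle\dot X,\theta\rangle$. Then $\mu$ is a nontrivial stage of $k(B)$, and $k(B)=B*\dot X*\dot T$, where $T$ begins with $R(\gamma,\theta)$.

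In $N[G][H]$, the ordering $T$ is $\rho$-strategically closed for all $\rho<\theta$. By Fact 2, this is also true in $V[G][H]$. Force over $V[G][H]$ to obtain a generic $J\subseteq T$, and lift $k$ to $k:V[G]\to N[G][H][J]$. The set $k''H$ belongs to the target model, where it is directed and has cardinality $<k(\mu)$. So it has an upper bound in $k(X)$. Forcing with $k(X)$ above this bound lifts $k$ to $V[G][H]$.

By Fact 2, $k(X)$ is closed under increasing sequences of length $<\theta$ in $V[G][H][J]$. So neither of the two auxiliary forcings adds a $<\theta$ sequence. The normal fine measure on $P_\mu(\eta)$ derived from $k$ has cardinality $<\theta$, and therefore belongs to $V[G][H]$. Thus $\mu$ is supercompact in $V[G][H]$.

Since $\mu$ is a nontrivial stage of $k(B)$, the nontrivial stages of $B$ are unbounded in $\mu$. Given $\tau\in(\gamma,\mu)$, some stage therefore adds a generic $\gamma$-ladder system on a regular $\theta'\in(\tau,\mu)$. By Lemma 2(c), this system is not uniformizable, while its proper initial segments are. No later forcing adds a subset of $\theta'$. By Lemma 8, $\tau$ is not strongly compact in $V[G][H]$. □ Lemma 9

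Assume now the hypotheses of Theorem 2. Let $K$ be the set of supercompact cardinals below $\kappa$, and let $I$ be the set of inaccessible limits of $K$ below $\kappa$. The minimality of $\kappa$ gives $K\cap I=\emptyset$. Since $j(K)\cap\kappa=K$, we have $\kappa\in j(I)$, and so $\kappa$ is not supercompact in $M$.

Suppose some $\mu\in(\kappa,\lambda]$ were supercompact in $M$. By closure, $M$ would contain the measures witnessing that $\kappa$ is $<\mu$ supercompact. Then Fact 3(c) would make $\kappa$ supercompact in $M$. So there is no such $\mu$, and normalizing $h$ does not change $j(h)(\kappa)$.

For $\mu\in K$, let $\sigma_\mu=\sup(\{\omega\}\cup(K\cap\mu))$. Put $\gamma_\mu=h(\sigma_\mu)^+$ if $\sigma_\mu\in I$, and $\gamma_\mu=\sigma_\mu^{++}$ otherwise. Then $\gamma_\mu<\mu$. Let $P_\kappa$ be the Easton support iteration with the following nontrivial stages.

1. At $\delta\in I$, force with $S(\delta,h(\delta))$, and put $\rho_\delta=h(\delta)$.
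2. At $\mu\in K$, force with $B(\gamma_\mu,\mu)$, and put $\rho_\mu=\mu$.

Inductively, Lemma 6 applies with $A=K\cup I$, because $\gamma_\mu>\rho_\varepsilon$ for all $\varepsilon\in A\cap\mu$. Its part (b) supplies the hypotheses of Lemma 5 at stages in $I$. For $\mu\in K$, the ordering $P_\mu$ has no nontrivial stage above $\sigma_\mu$ and has size $<\gamma_\mu$. So $\gamma_\mu$ is regular and $\mu$ is supercompact in $V^{P_\mu}$, as Lemma 9 requires.

Since $\kappa\in j(I)$ and $j(h)(\kappa)=\lambda$, Lemma 6(a) in $M$ again gives the factorization required in Lemma 7. Let $P=P_\kappa*Q(\dot L)$, where $\dot L$ names a system provided by that lemma. Lemma 6 applies to $P$ with $\rho_\kappa=\lambda$. By Lemmas 5–7, $P$ preserves cardinals and cofinalities $\ge\kappa$ and forces conclusion 1. Exactly as for Theorem 1, Lemmas 5 and 6(a) show that in $V^P$,
$$\text{no }\delta\in I\text{ is measurable, and }2^\gamma=h(\delta)\text{ for }\delta\in I\text{ and cardinals }\gamma\in[\delta,h(\delta)). \tag{$**$}$$

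**Lemma 10.** *In $V^P$, every member of $K$ is supercompact, and every strongly compact cardinal below $\kappa$ belongs to $K$.*

**Proof of Lemma 10:** Let $\mu\in K$. The tail of $P$ after stage $\mu$ is densely $\mu$-directed closed. By Lemma 9, $\mu$ is supercompact in $V^P$, and no cardinal in $(\gamma_\mu,\mu)$ is strongly compact there.

Suppose $\tau<\kappa$ is strongly compact in $V^P$ and $\tau\notin K$. By $(**)$, $\tau$ is not a limit of $K$. So $\sigma_\mu<\tau<\mu$ for $\mu=\min(K\setminus\tau)$. No cardinal in $(\sigma_\mu,\gamma_\mu]$ is inaccessible in $V^P$. This is clear if $\gamma_\mu=\sigma_\mu^{++}$, and otherwise it follows from $2^{\sigma_\mu}=h(\sigma_\mu)$. Hence $\tau\in(\gamma_\mu,\mu)$, a contradiction. □ Lemma 10

Lemma 10 is conclusion 3. It also shows that in $V^P$, every inaccessible limit of strongly compact cardinals below $\kappa$ belongs to $I$. Conclusion 2 now follows from $(**)$. Finally, in $V^P$ the cardinal $\kappa$ is a measurable limit of supercompact cardinals, while no member of $I$ is measurable. This gives conclusion 4. □ Theorem 2

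## §4 Concluding Remarks

The models $M[G][L][H]$ and $V[G][H]$ of Lemma 7 have the same subsets of $\kappa$, but $\kappa$ is measurable only in the second. The first contains every proper initial segment of $v$, which is enough for each $m_\alpha$, but by the proof of Lemma 4 it contains no uniformization of all of $L$. This difference does the work of the resurrection forcing in [AS2].

The suitability of $\lambda$ cannot be dropped. If $2^\kappa=\theta^+$ with $\theta>\kappa$ and $\mathrm{cof}(\theta)<\kappa$, then $\theta$ supercompactness implies $\theta^{<\kappa}$ supercompactness, and hence $2^\kappa$ supercompactness.

The remaining theorem of [AS2] is a proper class version of Theorem 1, derived there by taking products of the iterations used for that theorem. We have not treated it here.
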